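\documentclass[12pt,oneside]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{conjecture}[thm]{Conjecture}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{example}[thm]{Example}

\newcommand{\Af}{\mathbb{A}}
\newcommand{\BB}{\mathbb{B}}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\sv}{\mathsf{v}}
\newcommand{\sx}{\mathsf{x}}
\newcommand{\fv}{\mathfrak{v}}
\newcommand{\fx}{\mathfrak{x}}
\newcommand{\ff}{\mathbf{f}}
\newcommand{\st}{\mathrm{st}}
\newcommand{\GCov}{G\text{-}\mathrm{Cov}(D)}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\pr}{pr}
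\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\length}{length}

\begin{document}

\title[Monodromy and the wild McKay correspondence]{Monodromy and the wild McKay correspondence for non-linear actions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We settle Yasuda's conjectural McKay correspondence for non-linear actions on normal varieties over a complete discrete valuation ring. As stated, it is true exactly for tame groups: for every wild group, the weights of the individual covers do not determine the stringy motif of the quotient. We prove that it becomes true in all characteristics, including mixed characteristic, once the weights are assembled into a motif relative to the moduli space of covers. The identity holds term by term, without completion or a convergence hypothesis. When the fraction field has characteristic zero, we also prove that the relative motif is rational and determine when it converges.
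\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Batyrev \cite{Bat} and Denef and Loeser \cite{DL02} expressed the stringy invariant of a quotient singularity in characteristic zero as a sum over conjugacy classes. If the residue characteristic divides the order of the group $G$, conjugacy classes have to be replaced by $G$-covers of a formal disk, and these move in families of positive dimension. In \cite{Y16}, Yasuda proposed a formula of this kind for arbitrary actions on possibly singular varieties. The purpose of this paper is to decide that conjecture.

Let $D=\Spec\cO$, where $\cO$ is a complete discrete valuation ring with fraction field $K$ and algebraically closed residue field $k$ of characteristic $p\ge0$. Let a finite group $G$ act faithfully on a normal affine $D$-variety $\sv$, and put $\sx=\sv/G$. Choose a centered log structure $\fx=(\sx,\Delta,W)$: here $\Delta$ is a $\QQ$-divisor with $K_{\sx/D}+\Delta$ $\QQ$-Cartier, and $W$ is a closed subset of the special fiber. Let $E$ be a $G$-cover of $D$ and $F$ a connected component with stabilizer $H$. Untwisting produces a centered log variety $\fv^{|F|,\nu}$, crepant over $\fx$, on which the centralizer $C_G(H)$ acts. We call its equivariant stringy motif $M_{\st,C_G(H)}(\fv^{|F|,\nu})$ the \emph{weight} of $E$.

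\begin{conjecture}[{\cite[Conjecture 1.3]{Y16}}]\label{conj}
We have
\[
M_{\st}(\fx)=\int_{\GCov}M_{\st,C_G(H)}(\fv^{|F|,\nu})\,d\tau .
\]
Here $\GCov$ is a moduli space of $G$-covers, and the integral of a function $\Phi$ is $\sum_a[\Phi^{-1}(a)]\cdot a$.
\end{conjecture}

Yasuda later proved the point-counting analogue over all non-archimedean local fields \cite{Y17}. Over $k[[t]]$, using the moduli spaces of Tonini and Yasuda \cite{TY}, he proved a motivic correspondence whose right side is a single integral over the space of all twisted arcs \cite{Y24}. The survey \cite{Y21} records that result in the shape of Conjecture \ref{conj} as its formula (9.1). It lists the moduli space and the motivic correspondence in mixed characteristic as Problems 8.2 and 10.1.

Our first result shows that the shape of the formula matters.

\begin{thm}\label{thm:A}
Fix $\cO$ and $G$.
\begin{enumerate}
\item If $p\nmid\sharp G$, then Conjecture \ref{conj} holds.
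\item If $p\mid\sharp G$, there is a normal affine $G$-variety $\sv$ whose quotient has two centered log structures $\fx_1,\fx_2$ such that every $G$-cover has the same weight for both, while
\[
M_{\st}(\fx_2)-M_{\st}(\fx_1)=(p-1)\LL .
\]
\end{enumerate}
\end{thm}

Thus the conjecture is false for every wild group, in equal and in mixed characteristic, already for the Poincar\'e realization. No other measure on $\GCov$ can repair it. It fails even for $\ZZ/p\ZZ$ acting on a smooth curve (Example \ref{ex}). The results of \cite{Y17,Y24} are not affected. What the individual weights forget is their monodromy as $E$ varies, and our second result says that this is all that is missing.

Choose an ideal $I\ne0$ of $\cO_\sx$ such that, over $U=\sx_K\setminus V(I)$, the variety $\sx$ is smooth, $\Delta$ vanishes and $\sv\to\sx$ is a $G$-torsor. A subscript $m$ on a stringy motif denotes the contribution of the arcs along which $I$ has order $m$. Let $\cM$ be the Grothendieck ring of $k$-varieties modulo bijective morphisms, with fractional powers of $\LL^{\pm1}$ adjoined. Let $\cM_S$ be its relative version over $S$, and $\int_S\colon\cM_S\to\cM$ the forgetful map.

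\begin{thm}\label{thm:B}
For arbitrary $\cO$ and $G$, the set $\GCov$ is naturally a disjoint union of constructible sets, one for each discriminant. For every $m\ge0$, the jets of the untwisting varieties define a class $w_m\in\cM_{\GCov}$ such that
\[
M_{\st}(\fx)_m=\int_{\GCov}w_m
\quad\text{and}\quad
w_m|_E=M_{\st,C_G(H)}(\fv^{|F|,\nu})_m\ \text{ for all }E .
\]
\end{thm}

Summing over $m$ gives the corrected conjecture, whose two sides converge or diverge together. The identities themselves hold in $\cM$, with no completion and no relation for quotients of affine spaces. For $\cO=k[[t]]$ this is a termwise form of the result of \cite{Y24}, with a different proof.

In characteristic zero the correspondence is a finite identity.

\begin{thm}[See Theorem \ref{thm:rat}]\label{thm:C}
Suppose that $K$ has characteristic zero. Then $\GCov$ is a single constructible set, and $\sum_m w_mT^m$ is a rational function of $T$ with coefficients in $\cM_{\GCov}$. Its denominator, and its convergence at $T=1$, can be read off from a log resolution of the generic fiber.
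\end{thm}

If the relevant log discrepancies are nonzero, we may put $T=1$ even when the integrals diverge. This gives a renormalized correspondence in the spirit of Veys \cite{Vey}, as asked for in \cite[Section 13.4]{Y16}. Rationality of ordinary motivic integrals in mixed characteristic goes back to Cluckers and Loeser \cite{CL}. The point here is rationality relative to $\GCov$.

Section \ref{sec:mot} fixes the framework. In Section \ref{sec:lift} we prove a form of the jet lemma of Denef and Loeser \cite{DL99} and Sebag \cite{Seb} that is uniform over all finite extensions of $K$. Section \ref{sec:cov} constructs $\GCov$. Theorems \ref{thm:B}, \ref{thm:C} and \ref{thm:A} are proved in Sections \ref{sec:mckay}, \ref{sec:rat} and \ref{sec:ex}, and Section \ref{sec:end} contains concluding remarks.

\subsection{Convention and notation}
We fix a uniformizer $t$ of $\cO$ and extend $\ord$ to $\bar K$, with $\ord t=1$. The order of a vector is the least order of its entries. A $D$-variety is an integral, flat, separated, generically smooth $D$-scheme of finite type. Affine $\cO$-schemes are of finite type and come with a closed embedding in some $\Af^N_\cO$. An \emph{arc} of $Y$ is an element of $Y(\cO)$, and $\pi_n$ is reduction modulo $t^{n+1}$. For a finite extension $L/K$ and $y\in Y(\cO_L)$, we put
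\[
\BB_r(y)=\{y'\in Y(\cO_L)\mid\ord(y'-y)\ge r\},\qquad
\Theta_y=T_y(Y_L)\cap\cO_L^N .
\]

\section{Motivic integration and stringy motifs}\label{sec:mot}

\subsection{Constructible sets}
A \emph{constructible set} is a constructible subset of some $k^N$, and a map is \emph{constructible} if its graph is. A constructible bijection preserves classes in $\cM$, and likewise in $\cM_S$. For a disjoint union $S=\bigsqcup S_i$ we put $\cM_S=\bigoplus\cM_{S_i}$. We use two standard facts. First-order conditions define constructible sets (Chevalley). The quotient of a constructible set by a constructible equivalence relation is a constructible set (elimination of imaginaries \cite{Poi}).

Expansion in powers of $t$ with multiplicative representatives as \emph{digits} identifies $\cO/t^n$ with $k^n$, and the ring operations are constructible. So $Y(\cO/t^n)$ is constructible for affine $Y$. A \emph{cylinder} is the preimage in $Y(\cO)$ of a constructible subset of some $Y(\cO/t^n)$. We call the image of a cylinder under a morphism \emph{existential}.

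Greenberg's theorem \cite{Gre} states that for each $n$, the set $\pi_n(Y(\cO))$ is the image of $Y(\cO/t^{n'})$ for some $n'$. Hence all truncations of an existential set are constructible.

Suppose that a cylinder $A$ surjects onto a set $Q$, that the surjection factors through some $\pi_n$, and that the induced equivalence relation on $A$ is existential. We then say that $A$ \emph{presents} $Q$. By the facts above, $Q$ is a constructible set. A map between presented sets is constructible whenever its graph pulls back to an existential set.

\begin{lem}\label{lem:coset}
Let $S\times(\cO/t^c)^d\to Q$ be a constructible surjection over $S$. Suppose that its fibers over $s\in S$ are the cosets of a submodule $\Lambda_s$, of colength $e(s)$. Then $e$ is constructible. Over each level set of $e$, there is a constructible bijection $Q\cong S\times k^e$ over $S$.
\end{lem}

\begin{proof}
Let $e_i(s)\le c$ be the least order of the $i$-th coordinate of an element of $\Lambda_s$ whose earlier coordinates vanish. These functions are constructible and their sum is $e$. Reducing the coordinates one after another, we find in each coset exactly one element whose $i$-th coordinate has no nonzero digit in positions $\ge e_i$, for all $i$. Where the $e_i$ are constant, these elements form $S\times k^e$.
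\end{proof}

\subsection{Stringy motifs}
Let $X$ be affine, and let $I$ be an ideal such that $U=X_K\setminus V(I)$ is smooth of pure dimension $d$. If an ideal $J$ has no zero in $U$, then $t^aI^b\subset J$ for some $a,b$. Therefore
\begin{equation}\label{eq:bound}
\ord J\le a+bm\quad\text{at every point of }X(\cO_L)\text{ with }\ord I\le m,
\end{equation}
for all $L$. A cylinder $A$ on which $\ord I$ is bounded has measure
\[
\mu(A)=[\pi_n(A)]\LL^{-nd}\qquad(n\gg0);
\]
see Proposition \ref{prop:fib}(1). If a map $A\to S$ factors constructibly through some $\pi_n$, the same formula defines $\mu(A\to S)\in\cM_S$.

Return to $\fx=(\sx,\Delta,W)$ and $I$ as in the introduction, and let $d$ be the relative dimension. Choose $\kappa>0$ such that $\cL=\cO_\sx(\kappa(K_{\sx/D}+\Delta))$ is invertible. For an arc $x$ with $\ord I(x)<\infty$, take a generator $\eta$ of the dual of $\bigwedge^d\Theta_x$ and a local generator $\ell$ of $\cL$, and put
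\begin{equation}\label{eq:f}
\ff_\fx(x)=\tfrac1\kappa\ord(\eta^{\otimes\kappa}/\ell).
\end{equation}
Let $A_m$ be the cylinder of arcs passing through $W$ with $\ord I=m$. The function $\kappa\ff_\fx$ is the order of a fractional ideal that is trivial on $U$. By \eqref{eq:bound}, its restriction to $A_m$ takes finitely many values, and its level sets are cylinders. We put
\[
M_{\st}(\fx)_m=\sum_a\mu\bigl(A_m\cap\ff_\fx^{-1}(a)\bigr)\LL^a\in\cM .
\]
Arcs with $\ord I=\infty$ are negligible \cite{Seb}. So the stringy motif of \cite{Y16} is $\sum_mM_{\st}(\fx)_m$, which converges when the dimensions of the terms tend to $-\infty$. For an action of a finite group $C$, the motif $M_{\st,C}$ is defined in the same way with $\pi_n(A)/C$ in place of $\pi_n(A)$.

\section{Lifting arcs}\label{sec:lift}

We begin with a uniform implicit function theorem. The method is that of Elkik \cite{Elk}.

\begin{lem}\label{lem:ift}
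Let $Y\subset\Af^N_\cO$, and let $J$ be an ideal such that $Y_K\setminus V(J)$ is smooth of pure dimension $d$. For each $m$ there is $c_0\ge0$ with the following property.

Let $L/K$ be finite, let $y\in Y(\cO_L)$ satisfy $\ord J(y)\le m$, let $\pr\colon\cO_L^N\to\Theta_y$ be a linear retraction, and let $r>c_0$. Then $y'\mapsto\pr(y'-y)$ maps $\BB_r(y)$ bijectively onto $\{\xi\in\Theta_y\mid\ord\xi\ge r\}$. For $y',y''\in\BB_r(y)$, $\xi=\pr(y'-y'')$ and any polynomial map $g$ over $\cO_L$, we have
\[
\ord\bigl(g(y')-g(y'')-dg_y(\xi)\bigr)\ge\ord\xi+r-c_0 .
\]
In particular $\ord(y'-y'')=\ord\xi$.
\end{lem}

\begin{proof}
The scheme $Y_K\setminus V(J)$ is covered by finitely many sets $\{hM\ne0\}$ of the following form: $f$ is a tuple of $N-d$ equations of $Y$, $M$ is a maximal minor of its Jacobian matrix, and $h$ multiplies the ideal of $Y$ into $(f)$. By \eqref{eq:bound}, one of the products $hM$ has order at most $c_0$ at $y$, with $c_0$ depending only on $m$. On the ambient ball of radius $r$ around $y$, the function $h$ has no zero, so $Y$ is defined there by $f=0$.

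Take integral affine coordinates $(\xi,\zeta)$ centered at $y$, with $\xi$ in $\Theta_y$ and $\zeta$ in $\ker\pr$. Then $f=\mathsf J\zeta+R(\xi,\zeta)$, where $\ord\det\mathsf J\le c_0$ and $R$ has integral coefficients and no terms of degree less than two. On the ball, $\mathsf J^{-1}R$ raises the order of differences by at least $r-c_0$. So the equation $\zeta=-\mathsf J^{-1}R(\xi,\zeta)$ has a unique solution $\zeta(\xi)$, and
\[
\ord(\zeta(\xi')-\zeta(\xi''))\ge\ord(\xi'-\xi'')+r-c_0 .
\]
The Taylor expansion of $g$ at $y$ gives the stated estimate.
\end{proof}

For the rest of this section, let $\phi\colon Y\to X$ be a morphism of affine $\cO$-schemes that is \'etale over $U=X_K\setminus V(I)$. We assume that $U$ is smooth of pure dimension $d$, and we fix $m$.

\begin{lem}\label{lem:lift}
There are integers $c$ and $r_0$ such that the following holds for all integers $r\ge r_0$. Let $L/K$ be finite, and let $y\in Y(\cO_L)$ lie over $x\in X(\cO)$ with $\ord I(x)\le m$. Put $\Lambda_y=\Theta_x\cap d\phi(\Theta_y)$, and let $\pr$ be a linear retraction onto $\Theta_x$.
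\begin{enumerate}
\item We have $t^c\Theta_x\subset\Lambda_y$.
\item Each arc $x'\in\BB_{r+c}(x)$ has exactly one lift $s(x')\in\BB_r(y)$.
\item For two such arcs, $s(x')\equiv s(x'')\bmod t^{n+1}$ if and only if $\pr(x'-x'')\in t^{n+1}\Lambda_y$.
\end{enumerate}
\end{lem}

\begin{proof}
By \eqref{eq:bound} applied to the annihilator of $\Omega_{Y/X}$, the module $y^*\Omega_{Y/X}$ is killed by $t^c$, with $c$ depending only on $m$. Dualizing gives $t^c\Theta_x\otimes\cO_L\subset d\phi(\Theta_y)$, and hence (1).

Let $c_0$ be as in Lemma \ref{lem:ift} for both $X$ and $Y$, and take $r_0>c_0+c$. Parametrize $\BB_r(y)$ as $y(\xi)$, where $\xi\in\Theta_y$ and $\ord\xi\ge r$, and put
\[
\Psi(\xi)=(d\phi)^{-1}\pr\bigl(\phi(y(\xi))-x\bigr).
\]
We have $\Psi(0)=0$. By Lemma \ref{lem:ift}, $\Psi-\mathrm{id}$ raises the order of differences by at least $r-c_0-c>0$. So $\Psi$ is an isometric bijection of the ball $\{\ord\xi\ge r\}$.

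For $x'\in\BB_{r+c}(x)$, the vector $(d\phi)^{-1}\pr(x'-x)$ lies in this ball. Since $\pr$ is injective on the ball of radius $r$ around $x$ in $X(\cO_L)$, assertion (2) follows. Finally, the isometry gives
\[
\ord(s(x')-s(x''))=\ord\,(d\phi)^{-1}\pr(x'-x''),
\]
which is (3).
\end{proof}

We put $e(y)=\length\Theta_x/\Lambda_y$. When $L=K$, this is the Jacobian order of $\phi$ at $y$.

Fix $r\ge r_0$ and put $\rho=r+c$. Let $\Sigma$ be a constructible set. For each $\sigma\in\Sigma$, let $y_\sigma$ be a point as in Lemma \ref{lem:lift}, lying over $x_\sigma$, and let $s_\sigma$ be the corresponding section. The field $L$ may depend on $\sigma$. Assume that $\sigma\mapsto x_\sigma\bmod t^\rho$ is constructible. For $n\ge\rho$, put
\begin{align*}
\Sigma_n&=\{(\sigma,\pi_n(x))\mid x\in\BB_\rho(x_\sigma)\},\\
Q_n&=\{(\sigma,s_\sigma(x)\bmod t^{n+1})\mid x\in\BB_\rho(x_\sigma)\}.
\end{align*}
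The set $\Sigma_n$ is constructible. By Lemma \ref{lem:lift}, there are surjections $\Sigma_{n+c}\to Q_n\to\Sigma_n$.

\begin{prop}\label{prop:fib}
\begin{enumerate}
\item There is a constructible bijection $\Sigma_{n+1}\cong\Sigma_n\times k^d$ over $\Sigma_n$.
\item The number $e(s_\sigma(x))$ depends only on $\sigma$.
\item Suppose that $Q_n$ is given a constructible structure for which $\Sigma_{n+c}\to Q_n$ is constructible. Then $e$ is constructible, and over each of its level sets $Q_n\cong\Sigma_n\times k^e$ constructibly over $\Sigma_n$.
\end{enumerate}
\end{prop}

\begin{proof}
By Lemma \ref{lem:ift}, the image of $\Theta_{x_\sigma}$ in $k^N$ is the set of residues of $t^{-\rho}(x'-x'')$ with $x',x''\in\BB_\rho(x_\sigma)$. It therefore depends only on the ball, and depends constructibly on $\sigma$.

Among the projections onto $d$ of the $N$ coordinates, let $\pr_\sigma$ be the first that maps $\Theta_{x_\sigma}$ isomorphically onto $\cO^d$. This choice is constructible, and it is valid at every point of the ball. By Lemma \ref{lem:ift}, $\pr_\sigma$ maps $\BB_\rho(x_\sigma)$ isometrically onto a coset of $t^\rho\cO^d$. Reading off the digits of $\pr_\sigma(x)$ in positions $n+1,\dots,n+j$ gives a constructible bijection
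\[
\Sigma_{n+j}\cong\Sigma_n\times(\cO/t^j)^d .
\]
This proves (1).

Take $j=c$. By Lemma \ref{lem:lift}(3), the fibers of $\Sigma_{n+c}\to Q_n$ are the cosets of $\pr_\sigma(\Lambda_{y_\sigma})/t^c\cO^d$. Replacing $y_\sigma$ by $s_\sigma(x)$ changes neither the balls nor the section, so it does not change this submodule. This gives (2), and Lemma \ref{lem:coset} gives (3).
\end{proof}

\section{$G$-covers and $G$-arcs}\label{sec:cov}

A \emph{$G$-cover} of $D$ is a scheme $E=\Spec B$, where $B$ is the integral closure of $\cO$ in a $G$-Galois $K$-algebra. We write $\delta(B)$ for the order of its discriminant. The next lemma is a form of Krasner's lemma.

\begin{lem}\label{lem:krasner}
Let $B$ and $B'$ define $G$-covers, and let $n>2\delta$ with $\delta=\delta(B)$. Every equivariant isomorphism $\bar\alpha\colon B/t^n\to B'/t^n$ agrees modulo $t^{n-\delta}$ with an equivariant isomorphism $B\to B'$.
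\end{lem}

\begin{proof}
Since $k$ is algebraically closed, $B=\cO[\theta]$ for some $\theta$: on the components, take uniformizers shifted by constants with distinct residues. Let $f$ be the characteristic polynomial of $\theta$. The discriminant is the norm of $f'(\theta)$ up to sign, so $t^\delta\in f'(\theta)B$.

A lift $\theta'$ of $\bar\alpha(\theta)$ then satisfies $f(\theta')\in t^nB'$ and $t^\delta\in f'(\theta')B'$. By Hensel's lemma, $f$ has a unique root congruent to $\theta'$ modulo $t^{n-\delta}$. This root defines a homomorphism $B\to B'$. It is bijective by Nakayama's lemma and equivariant by uniqueness.
\end{proof}

Consider the affine $\cO$-scheme of commutative $G$-algebras with a basis $b_1,\dots,b_{\sharp G}$ for which $\det(b_i^g)_{i,g}^2$ equals the discriminant. Where the discriminant is nonzero, this equation says that the generic fiber is $G$-Galois. An $\cO$-point $B$ is normal if and only if $\dim_k\mathfrak n/\mathfrak n^2=1$ for all maximal ideals $\mathfrak n$, and this is a constructible condition on $B/t^2$.

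So the $G$-covers with a basis and with given $\delta$ form a cylinder $P_\delta$. Isomorphism is an existential relation on $P_\delta$, and by Lemma \ref{lem:krasner} it contains congruence modulo $t^{2\delta+1}$. Thus $P_\delta$ presents the set of $G$-covers with discriminant of order $\delta$. This gives $\GCov$ the structure asserted in Theorem \ref{thm:B}. It plays the role of the P-moduli space of \cite{TY}.

If $K$ has characteristic zero, the standard bound on the different \cite[Chapter III, \S6]{Ser} gives $\delta\le\sharp G\,(1+\ord\sharp G)$. In that case $\GCov$ is a single constructible set.

Now let $X$, $I$, $U$ be as in Section \ref{sec:lift}. Let $Y\to X$ be finite, with an action of $G$ over $X$ that makes $Y$ a torsor over $U$. A \emph{$G$-arc} is an equivariant $D$-morphism $\gamma\colon E\to Y$. Over an arc $x$ with $\ord I(x)<\infty$ there is a $G$-arc $(E_x,\gamma)$, unique up to unique isomorphism: $E_x$ is the normalization of $D$ in the fiber over the generic point of $x$.

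Let $F=\Spec\cO_L$ be a component of $E$ with stabilizer $H$. Restriction to $F$ identifies the $G$-arcs $E\to Y$ with the fixed points of the action $y\mapsto h\circ y\circ h^{-1}$ of $H$ on $Y(\cO_L)$. It also identifies $\Aut(E)$ with $C_G(H)$, up to taking the opposite group.

\begin{lem}\label{lem:class}
On the arcs with $\ord I\le m$, the following hold.
\begin{enumerate}
\item The discriminant of $E_x$ has bounded order.
\item If the point $y$ of Lemma \ref{lem:lift} is a $G$-arc $E\to Y$, then so is every $s(x')$.
\item The map $x\mapsto E_x$ factors constructibly through $\pi_n$ for $n\gg0$.
\end{enumerate}
\end{lem}

\begin{proof}
The functions $\det(b_i^g)$, for $b_1,\dots,b_{\sharp G}\in\cO_Y$, have no common zero over $U$. By \eqref{eq:bound}, one of them has bounded order along $\gamma$. Its square is the discriminant of the elements $\gamma^*b_i\in B$, which proves (1).

The action of $H$ preserves congruences and lies over the Galois action on $X(\cO_L)$. So it preserves $\BB_r(y)$ and permutes the lifts of $x'$. Uniqueness in Lemma \ref{lem:lift} gives (2). Hence $E_x$ depends only on $x\bmod t^{r+c}$.

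Finally, the triples consisting of an algebra with a basis, an equivariant map $\gamma$, and an arc $x$ under $\gamma$ are the $\cO$-points of an affine $\cO$-scheme. So the graph of $x\mapsto E_x$ is existential, and (3) follows.
\end{proof}

\section{The McKay correspondence for non-linear actions}\label{sec:mckay}

\subsection{Untwisting}
We recall the construction from \cite{Y16}. Embed $\sv$ as a closed subscheme of a linear representation $V=\Af_\cO^N$. For $E$, $F$, $H$ and $L$ as above, the fixed points of $H$ in $V(\cO_L)$ form a free $\cO$-module $\Xi_F$ of rank $N$. Let $V^{|F|}$ be the affine space over $\cO$ attached to $\Xi_F$. Its generic fiber is the twist of $V_K$ by $E$.

The \emph{untwisting variety} $\sv^{|F|}$ is the closure in $V^{|F|}$ of the twist of $\sv_K$. If it is reducible, we keep all its components. Its arcs are exactly the $G$-arcs $E\to\sv$. Since $\Xi_F$ is saturated in $\cO_L^N$, two of them have the same $n$-jet in $\sv^{|F|}$ if and only if they agree modulo $t^{n+1}\cO_L$.

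The normalization $\sv^{|F|,\nu}$ maps to $\sx$, and this map is \'etale over $U$. Pulling back $\cL$ and $W$ gives the crepant structure $\fv^{|F|,\nu}$.

\subsection{The relative weight}
Let $J_{m,n}$ be the set of isomorphism classes of pairs $(E,\gamma\bmod t^{n+1})$, where $\gamma\colon E\to\sv$ is a $G$-arc lying over $A_m$. Its fiber over $E$ is the set of $n$-jets of the arcs of $\sv^{|F|}$ over $A_m$, modulo $C_G(H)$.

By Lemma \ref{lem:class}(1), the $G$-arcs over $A_m$, together with a basis of $B$, form a cylinder. By Lemma \ref{lem:krasner}, this cylinder presents $J_{m,n}$. So $J_{m,n}\to\GCov$ is a constructible map.

For such a $G$-arc $\gamma$, the tangent lattice of $\sv^{|F|}$ is $\Theta_\gamma^H$. Define $\ff(\gamma)$ by \eqref{eq:f}, using this lattice and the pull-back of $\cL$. If $\gamma$ lies over $x$, then $\Theta_\gamma^H$ maps isomorphically onto $\Lambda_\gamma$, because the inverse differential sends $K$-rational vectors to $H$-fixed vectors. Therefore
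\begin{equation}\label{eq:crep}
\ff(\gamma)=\ff_\fx(x)-e(\gamma).
\end{equation}

\begin{defn}
The \emph{relative weight} is
\[
w_m=\sum_a\bigl[\{\ff=a\}\subset J_{m,n}\to\GCov\bigr]\,\LL^{a-nd}\qquad(n\gg0).
\]
\end{defn}

The following proof shows in particular that this is well defined.

\begin{proof}[Proof of Theorem \ref{thm:B}]
Apply Section \ref{sec:lift} to $\sv\to\sx$. Take $r$ so large that $A_m$ and the level sets of $\ff_\fx$ on it are unions of balls of radius $\rho=r+c$. Let $\Sigma$ be the set of these balls. In each ball $\sigma$ choose an arc $x_\sigma$, and over it a $G$-arc $(E_\sigma,y_\sigma)$. Then $\Sigma_n=\pi_n(A_m)$ for $n\ge\rho$.

We claim that $Q_n=J_{m,n}$. By Lemma \ref{lem:class}(2), every $G$-arc over $x\in\sigma$ is isomorphic to $(E_\sigma,s_\sigma(x))$, so $Q_n$ surjects onto $J_{m,n}$.

Suppose that $x'$ and $x''$ give the same element of $J_{m,n}$. Then they have the same $n$-jet, so they lie in the same ball $\sigma$. Moreover
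\[
s_\sigma(x')\equiv a\cdot s_\sigma(x'')\bmod t^{n+1}
\]
for some $a\in\Aut(E_\sigma)$. The point $a\cdot s_\sigma(x'')$ is then a lift of $x''$ lying in $\BB_r(y_\sigma)$, so it equals $s_\sigma(x'')$. This proves the claim.

The map $\Sigma_{n+c}\to J_{m,n}$ has existential graph, so Proposition \ref{prop:fib} applies. It shows that $e$ is constructible, and that over its level sets
\[
J_{m,n}\cong\pi_n(A_m)\times k^e .
\]
By Lemma \ref{lem:class}(3), this is a bijection over $\GCov$. In view of \eqref{eq:crep}, the function $\ff$ is constructible on $J_{m,n}$, and the factors $\LL^e$ and $\LL^{-e}$ cancel. We obtain
\begin{equation}\label{eq:main}
w_m=\sum_a\mu\bigl(A_m\cap\ff_\fx^{-1}(a)\to\GCov\bigr)\LL^a .
\end{equation}
This is independent of $n$ and of the embedding. Forgetting the map to $\GCov$ gives the first identity.

For the second, fix $E$, and put $Y=\sv^{|F|,\nu}$ and $C=C_G(H)$. Normalization is finite and changes nothing over $U$. So the set $A$ of arcs of $Y$ over $A_m$ is the set of $G$-arcs $E\to\sv$ over $A_m$. Thus $C$ acts freely on $A$, with quotient $\{x\in A_m\mid E_x\cong E\}$.

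Apply Section \ref{sec:lift} to $Y\to\sx$ with $L=K$, enlarging $r$ and $c$ if necessary. Let $\Sigma$ be the set of balls in $A_m$ with $E_\sigma\cong E$. The uniqueness argument above shows that $C$ acts freely on $\pi_n(A)$ and that $Q_n=\pi_n(A)/C$. By Proposition \ref{prop:fib}, this set is piecewise $\Sigma_n\times k^e$, where $e$ is now the Jacobian order of $Y\to\sx$.

By crepancy, the function \eqref{eq:f} for $\fv^{|F|,\nu}$ is $\ff_\fx-e$. The powers $\LL^{\pm e}$ cancel again, so $M_{\st,C}(\fv^{|F|,\nu})_m$ is the fiber of \eqref{eq:main} over $E$.
\end{proof}

\section{Convergence and rationality}\label{sec:rat}

A \emph{log resolution of the generic fiber} is a projective birational morphism $h\colon\tilde X\to\sx_K$, isomorphic over $U$, with $\tilde X$ smooth over $K$ and
\[
I\cO_{\tilde X}=\cO\Bigl(-\sum N_iD_i\Bigr),\qquad
K_{\tilde X}+\sum(1-a_i)D_i=h^*(K_{\sx_K}+\Delta).
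\]
Here $N_i>0$, and the prime divisors $D_i$ are smooth over $K$ and meet transversally. In characteristic zero it exists by Hironaka's theorem.

Let $\Pi$ be the set of those $i$ for which $D_i$ has a $K$-point lying over an arc through $W$, and put
\[
P(T)=\prod_{i\in\Pi}\bigl(1-(\LL^{-a_i}T^{N_i})^{\sharp G}\bigr).
\]

\begin{thm}\label{thm:rat}
Suppose that the generic fiber has a log resolution.
\begin{enumerate}
\item The series $P(T)\sum_m\bigl(\int w_m\bigr)T^m$ is a polynomial over $\cM$.
\item The sum $\sum_m\int w_m$ converges if and only if $a_i>0$ for all $i\in\Pi$.
\item If $K$ has characteristic zero, then $P(T)\sum_mw_mT^m$ is a polynomial over $\cM_{\GCov}$.
\end{enumerate}
\end{thm}

\begin{proof}
\emph{Step 1: charts.} Extend $h$ to a projective morphism to $\sx$ and cover its source by finitely many affine open sets. Cover the generic fiber of each by finitely many principal open sets $\{b\ne0\}$, on which there are \'etale coordinates $z_1,\dots,z_d$ such that the $D_i$ are coordinate hyperplanes.

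By \eqref{eq:bound}, the least order of the functions $b$ is bounded on arcs. Partition the arcs according to an affine open set containing them, the first $b$ of least order, and that order $\beta$. Then adjoin $t^\beta/b$ to the coordinate ring and rescale the $z_j$.

In this way, the $K$-points of $\tilde X$ lying over arcs through $W$ are partitioned into finitely many cylinders $A\subset Y(\cO)$. Here $Y$ is affine over $\sx$, $Y_K$ is open in $\tilde X$, and $z\colon Y\to\Af^d_\cO$ is \'etale on all of $Y_K$. We treat one such $A$, and number the coordinates and divisors so that $z_1,\dots,z_l$ define the divisors $D_1,\dots,D_l$ meeting $Y_K$.

Let $\ell$ be a local generator of $\cL$ and $dz=dz_1\wedge\dots\wedge dz_d$. On $A$ we have
\begin{align*}
\ord I&=\varphi_1+\sum_{i\le l}N_i\ord z_i,\\
\tfrac1\kappa\ord(dz^{\otimes\kappa}/\ell)&=\varphi_2-\sum_{i\le l}(a_i-1)\ord z_i .
\end{align*}
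The functions $\varphi_1$ and $\kappa\varphi_2$ are orders of fractional ideals that are trivial on $Y_K$. After a further finite partition, they are constant.

\emph{Step 2: sheets.} Apply Lemma \ref{lem:lift} to $z$ with the unit ideal. Take $r$ so large that $A$ is a union of balls of radius $r$, and put $\rho=r+c$. Say that $y,y'\in A$ lie in the same \emph{sheet} if $y\equiv y'\bmod t^r$ and $z(y)\equiv z(y')\bmod t^\rho$. The sheets form a constructible set $\Sigma$, and $z$ maps each sheet bijectively onto a coset of $t^\rho\cO^d$.

Now apply Proposition \ref{prop:fib} twice. First apply it to $Y\to\sx$, which is injective on the part of $A$ where $\ord I=m$. Then apply it to $z$ with this set $\Sigma$. Both times $Q_n$ is the set of $n$-jets on $Y$, and the bijections lie over $\GCov$ for $n\gg0$. If $e_h$ and $e_z$ are the two Jacobian orders, then
\[
\ff_\fx-e_h+e_z=\tfrac1\kappa\ord(dz^{\otimes\kappa}/\ell).
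\]
By \eqref{eq:main}, the contribution of $A$ to $\sum w_mT^m$ is therefore the integral of
\begin{equation}\label{eq:mono}
\LL^{\varphi_2}T^{\varphi_1}\prod_{i\le l}\bigl(\LL^{1-a_i}T^{N_i}\bigr)^{\ord z_i}
\end{equation}
relative to $\GCov$. The integral runs over $\Sigma$ and, in each sheet, over the digits of $z$ in positions $\ge\rho$.

\emph{Step 3: periodicity of the cover.} In this step $K$ has characteristic zero. For $\epsilon\in\{0,\dots,\sharp G-1\}^l$, define $Y_\epsilon\to Y$ by adjoining variables $\lambda_i$ and $u_i^{\pm1}$ with
\[
z_i=t^{\epsilon_i}u_i\lambda_i^{\sharp G}\qquad(i\le l).
\]
Its generic fiber is smooth. By Abhyankar's lemma and purity of the branch locus \cite[Expos\'e X]{SGA}, the pull-back of the $G$-torsor over $U$ extends to a torsor over this entire generic fiber.

Choose a finite equivariant model of that torsor and apply Lemma \ref{lem:class}(3) with the unit ideal. We find $r'$ such that the cover attached to an arc of $Y_\epsilon$ is a constructible function of its reduction modulo $t^{r'}$.

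An arc $y\in A$ with $n_i=\ord z_i(y)<\infty$ for all $i\le l$ lifts to $Y_\epsilon$ by
\[
\epsilon_i\equiv n_i\bmod\sharp G,\qquad
\lambda_i=t^{\lfloor n_i/\sharp G\rfloor},\qquad
u_i=t^{-n_i}z_i(y).
\]
We choose $r\ge\sharp G\cdot r'$ in Step 2. Then $\lambda_i\equiv0\bmod t^{r'}$ whenever $n_i\ge\rho$.

\emph{Step 4: summation.} In positive characteristic, put $r'=1$ and ignore the map to $\GCov$. Partition $\Sigma$ according to the set $J$ of those $i\le l$ with $z_i\equiv0\bmod t^\rho$, and according to the orders of the other $z_i$ with $i\le l$. Fix one nonempty part. Each of its sheets contains a point with $z_i=0$ for all $i\in J$, so $J\subset\Pi$.

Fix $n_i\ge\rho$ for $i\in J$, and record the following data:
\begin{itemize}
\item the sheet;
\item the units $u_i\bmod t^{r'}$, for $i\in J$;
\item the digits of $z_i$ in positions $\rho,\dots,\rho+r'-1$, for $i\notin J$.
\end{itemize}
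These data form a constructible set $\Sigma'$ that does not depend on the $n_i$. By Step 3, they determine the cover, through a map $\Sigma'\to\GCov$ that depends only on the $n_i$ modulo $\sharp G$. All remaining digits are free. So the integral of \eqref{eq:mono} over this locus is a fixed monomial in $\LL$ and $T$ times
\[
[\Sigma'\to\GCov]\prod_{i\in J}(\LL^{-a_i}T^{N_i})^{n_i}.
\]
Summing the geometric series over each residue class of $(n_i)_{i\in J}$ proves (1) and (3).

Every $i\in\Pi$ occurs in $J$ for some sheet of some chart. All terms are classes of nonempty constructible sets times powers of $\LL$, so no cancellation lowers their dimensions. This proves (2).
\end{proof}

If $K$ has characteristic zero and $a_i\ne0$ for all $i\in\Pi$, we can invert $P(1)$ and evaluate at $T=1$. The two identities of Theorem \ref{thm:B} then hold for the renormalized values, because integration and restriction to a fiber are $\cM$-linear.

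\section{Wild counterexamples}\label{sec:ex}

\begin{lem}\label{lem:line}
Suppose $p>0$. There is a $\ZZ/p\ZZ$-torsor over an open subset of $\Af^1_K$ containing $\cO$ whose fibers over $u,u'\in\cO$ are isomorphic if and only if $u\equiv u'\bmod t$.
\end{lem}

\begin{proof}
If $K$ has characteristic $p$, take $z^p-z=u/t$. Every element of $\cO$ has the form $z^p-z$ with $z\in K$, and no element of order $-1$ does.

Otherwise let $K'=K(\mu_p)$, of degree $q$ dividing $p-1$. Write $K'=K(\varpi)$ with $\varpi^q=t$. Let $e'=q\ord p$ and put
\[
i=\frac{pe'}{p-1}-q .
\]
Then $i\ge1$ and $p\nmid i$. Let $U^j$ be the group of units of $K'$ congruent to $1$ modulo $\varpi^j$. Since $k$ is algebraically closed, $U^{i+q}$ consists of $p$-th powers, while $U^i\setminus U^{i+1}$ contains none.

The group $\mathrm{Gal}(K'/K)$ acts on $U^j/U^{j+1}$ through a character that depends only on $j$ modulo $q$. For $j=e'/(p-1)$, the level of a primitive $p$-th root of unity, this is the cyclotomic character $\omega$. We have $i\equiv e'/(p-1)\bmod q$. So the idempotent $\varepsilon\in\mathbb F_p[\mathrm{Gal}(K'/K)]$ of $\omega$ acts as the identity on $U^i/U^{i+1}$.

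By Kummer theory, the class of $\varepsilon(1+\varpi^iu)$ modulo $p$-th powers descends to a $\ZZ/p\ZZ$-torsor over $K$, defined away from the zeros of the conjugates of $1+\varpi^iu$. The ratio $(1+\varpi^iu)/(1+\varpi^iu')$ lies in $U^{i+q}$ if $u\equiv u'\bmod t$, and in $U^i\setminus U^{i+1}$ otherwise. The lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:A}]
If $p\nmid\sharp G$, then $\GCov$ is finite, so the integral of $w_m$ is the sum of its fibers. Assertion (1) follows from Theorem \ref{thm:B}.

Suppose $p\mid\sharp G$, and choose a subgroup of order $p$. Inducing the torsor of Lemma \ref{lem:line} to $G$ gives a $G$-torsor $\mathcal P$ over $K_1=K(u)$. Its fiber at $u\in\cO$ is a cover $E_{\bar u}$ depending only on the residue $\bar u$. The map $\bar u\mapsto E_{\bar u}$ has finite fibers, because a homomorphism to $G$ has finitely many conjugates. We first reproduce this family using an integral $G$-variety.

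Let $V^\circ$ be the variety of units of the group algebra over $K_1$, and put $X=V^\circ/G$. By Hilbert's Theorem 90, the twist $\tilde V$ of $V^\circ$ by $\mathcal P$ is open in an affine space over $K_1$. We take coordinates $y_1,\dots,y_{\sharp G}$ with origin in $\tilde V$. The map $\tilde V\to X$ is \'etale, and the torsor $V^\circ\to X$ pulls back to the constant torsor $\mathcal P$.

Give $K_1(y)$ the discrete valuation with ring $R_2=\cO[u,y']_{(t)}$, where $y'=y/t^n$. By the inverse function theorem, the $y_j$ are convergent power series in local parameters of $X$ at the image of the origin. So for $n\gg0$, the subfield $K_1(X)$ is dense in $K_1(y)$. Consequently $R_1=R_2\cap K_1(X)$ has uniformizer $t$ and residue field $k(u,y')$.

Lift $u$ and the $y'_j$ from this residue field to $R_1$. Then $R_1$ is a localization of the integral closure, in $K_1(X)$, of the polynomial ring over $\cO$ in these lifts. By excellence it is essentially of finite type over $\cO$. It is essentially smooth over $\cO$, and $R_1\to R_2$ is essentially \'etale.

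Spreading out and shrinking, we obtain a smooth affine $D$-variety $X_1$ with function field $K_1(X)$ and an \'etale morphism $X_2\to X_1$ such that:
\begin{itemize}
\item $X_2$ is open in $\Spec\cO[u,y']$, and $X_2\to X_1$ is an isomorphism on the nonempty special fibers, hence a bijection on arcs;
\item the torsor $V^\circ\to X$ is defined over the whole generic fiber of $X_1$, and its pull-back to that of $X_2$ comes from the $u$-line.
\end{itemize}
So an arc of $X_1$ has associated cover $E_{\bar u}$, where $\bar u$ is the $u$-coordinate of its closed point.

Let $\sx=X_1\times\Af^1$, with last coordinate $s$. Let $\sv$ be its normalization in the field $K_1(V^\circ)(s)$. Then $\sv/G=\sx$, and we may take $I=(1)$. Choose a line on which $y'$ is constant and which meets the special fiber of $X_1$, and let $\Gamma$ be the intersection. It is the $u$-line with $b$ points removed, for some $b$. Define closed subsets of $\Gamma\times\Af^1_k$ by
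\[
W_1=\{s^p-s=u\},\qquad W_2=\{s^p-s=0\},
\]
and put $\fx_j=(\sx,0,W_j)$. Since $\sx$ is smooth,
\[
M_{\st}(\fx_1)=[W_1]=\LL-pb,\qquad M_{\st}(\fx_2)=[W_2]=p(\LL-b).
\]
By \eqref{eq:main}, the relative weight of $\fx_j$ is $[W_j\to\GCov]$. Both $W_1$ and $W_2$ have exactly $p$ points over each point of $\Gamma$. So by Theorem \ref{thm:B}, the weight of $E$ is in both cases the integer
\[
p\cdot\sharp\{\bar u\in\Gamma\mid E_{\bar u}\cong E\}.\qedhere
\]
\end{proof}

The failure also occurs for smooth varieties with an action defined over $k$. For $p=2$ and $j=1$, the next example is the local situation verified in \cite[Section 10]{Y16}.

\begin{example}\label{ex}
Let $\cO=k[[t]]$ and $G=\ZZ/p\ZZ$, and let $j\ge2$ be prime to $p$. Take $\sx=\Spec\cO[u]$, $\Delta=0$, $W=\{u=0\}$ and $I=(u)$. Let $\sv$ be the normalization of $\sx$ in $z^p-z=u^{-j}$. It is the product of $D$ with a smooth curve, and $M_{\st}(\fx)=1$.

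The $G$-covers are the classes in $K/\wp K$, where $\wp(z)=z^p-z$. Let $C_c$ be the set of covers of conductor $c$. If $c>0$, each of them is represented by $\varpi^{-c}$ for some uniformizer $\varpi$. So the $k$-automorphisms of $\cO$ act transitively on $C_c$. They also act $k$-linearly on jets and preserve $\ord u$.

Hence the fibers of $\pi_n(A_m)\to\GCov$ over the points of $C_c$ are isomorphic to one another, and $w_m|_E$ has a constant value $w_{m,c}$ on $C_c$. The right side of Conjecture \ref{conj} is $\sum_{m,c}[C_c]\,w_{m,c}$. The terms with a given $m$ have dimension at most $\dim\mu(A_m)=1-m$.

For $m=1$ only $c=j$ occurs, and the reduced polar parts give
\[
[C_j]=(\LL-1)\LL^{j-\lfloor j/p\rfloor-1}.
\]
An $n$-jet $u$ of order one is equivalent to the series $u^{-j}$ modulo $t^{n-j}$ together with a $j$-th root of its leading coefficient. The class of $u^{-j}$ in $K/\wp K$ fixes that coefficient and leaves $\lfloor j/p\rfloor+n-j$ free parameters. So each fiber consists of $j$ affine spaces, and
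\[
w_{1,j}=j\,\LL^{\lfloor j/p\rfloor-j}.
\]
The right side of the conjecture is therefore $j$ plus terms of negative dimension, while the left side is $1$. The $j$ components of a fiber are permuted transitively as $E$ moves in $C_j$.
\end{example}

\section{Concluding remarks}\label{sec:end}

\subsection{Non-affine varieties}
The proof of Theorem \ref{thm:B} allows $W$ to be any constructible subset of the special fiber. If $\sv$ is only quasi-projective, we can cut $W$ into pieces lying in affine open subsets of $\sx$ and add the resulting identities. By \eqref{eq:main}, the sum is independent of the choices. We have not treated Deligne--Mumford stacks that are not quotients by a finite group.

\subsection{Rationality in equal characteristic}
Theorems \ref{thm:A} and \ref{thm:B} need no resolution of singularities. In contrast, when $K$ has characteristic $p$, we prove rationality and the convergence criterion only for the integrated series, and only assuming a log resolution of the generic fiber. Resolution over perfect fields of positive characteristic has recently been announced (see the introduction of \cite{Zha}); we do not rely on it. We do not know whether, in that case, $\sum_mw_mT^m$ is always rational over the set of covers with a fixed discriminant.

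\end{document}
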